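\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Statement}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fine}{\hfill$\square$\medskip}

\begin{document}

\title{Characteristic Velocities of a Relativistic Gas with Internal Structure for Any Number of Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pennisi and Ruggeri found that the ultrarelativistic limit of an Eulerian gas with state density $\I^a$ changes character at $a=2$. We extend their result on characteristic velocities to the full-energy moment system of any order $N$. All the limiting velocities are zeros of Gegenbauer polynomials, and the largest one is the optimal bound over all temperatures. For $N\geq3$ the limit depends on the internal structure even below the critical value. At fixed temperature we prove that the largest velocity tends to the speed of light as $N\to\infty$, as recently conjectured by Ruggeri. The gap is of exact order $N^{-2}$ and we determine its coefficient, in closed form for a monatomic gas.
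\end{abstract}

\maketitle

\section{Introduction}

In the relativistic theory of Pennisi and Ruggeri \cite{PR17}, a molecule of mass $m$ carries an internal energy $\I$ with state density $\phi(\I)$. A polytropic gas with $D$ degrees of freedom has $\phi=\I^a$, with $a=(D-5)/2>-1$. The regime is ultrarelativistic when
\[
\gamma=\frac{mc^2}{k_BT}
\]
is small ($c$ is the speed of light, $k_B$ the Boltzmann constant, $T$ the temperature). According to \cite{source,PR18}, as $\gamma\to0$ the ratio of energy to pressure tends to $\bar a+1$, where
\[
\bar a=\max(a,2),
\]
and the characteristic velocities of the Euler system, in units of $c$, become $0$ and $\pm(\bar a+1)^{-1/2}$. At this level a gas with $a\le2$ behaves like a monatomic one.

The limiting velocities of the 14-field theory were found in \cite{PR19}. Following a proposal of Pennisi, Arima, Carrisi, Pennisi and Ruggeri then developed a hierarchy based on the full energy $mc^2+\I$. For its 15-field truncation they studied the ultrarelativistic limit \cite{ACPR} and the wave velocities \cite{ACPR2}.

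For an arbitrary truncation order $N$, the quantitative relativistic results known to us concern gases without structure. Ultrarelativistic wave speeds are studied in \cite{BDP}. Boillat and Ruggeri \cite{BR} proved that the largest equilibrium velocity $\lambda_N$ satisfies
\[
\frac{2N-1}{\gamma}\,\frac{K_{N+1}(\gamma)}{K_{N+2}(\gamma)}\le\lambda_N^2\le1,
\]
with $K_n$ the modified Bessel functions, so that $1-\lambda_N=O(1/N)$. Ruggeri \cite{R26} has recently analyzed the classical full-energy hierarchy at every order. He conjectured that $\lambda_N\to1$ in the relativistic polyatomic hierarchy too, and recorded this as an open problem.

Here we compute the whole ultrarelativistic spectrum for every $N$ (Statement 1) and show that it gives the best temperature-independent bound (Statement 2). We then prove Ruggeri's conjecture, with the exact asymptotics of $1-\lambda_N$ (Statements 3 and 4). These asymptotics also sharpen the monatomic estimate of \cite{BR}.

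\section{The relativistic moment model of a rarefied gas with internal structure}

The hierarchy of \cite{ACPR}, truncated at order $N\geq1$, consists of the balance laws that the Boltzmann--Chernikov equation implies for
\[
A^{\alpha\alpha_1\cdots\alpha_n}=\frac{1}{(mc)^{2n-1}}\int_{\R^3}\int_0^\infty
f\,p^\alpha p^{\alpha_1}\cdots p^{\alpha_n}(mc^2+\I)^n\phi(\I)\,d\I\,\frac{d^3p}{p^0},
\qquad n=0,\dots,N .
\]
For $N=1$ this is the Euler system of \cite{source}. In the rest frame of an equilibrium state we put
\[
s=1+\frac{\I}{mc^2},\qquad P=(E,\bm P)=\frac{s}{mc}\,(p^0,\bm p),\qquad \bm v=\frac{\bm P}{E}.
\]
Then $E^2-|\bm P|^2=s^2$, and the equilibrium distribution $f_E$ of \cite{PR17} is proportional to $e^{-\gamma E}$. Up to a constant, $f_E\,\phi\,d\I\,d^3p$ is the measure
\begin{equation}\label{mu}
d\mu=e^{-\gamma E}\,d^3\bm P\;w(ds),\qquad w(ds)\propto s^{-3}\phi(\I)\,d\I .
\end{equation}
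Throughout, $w$ is a nonzero positive measure on $[1,\infty)$ such that $w([1,s])$ grows at most polynomially. Discrete energy levels are allowed. The polytropic gas has $w=s^{-3}(s-1)^a\,ds$, and the monatomic gas has the Dirac mass $w=\delta_1$.

Let $\Pi_N$ be the space of real polynomials of degree at most $N$ in $P$, two of them being identified if they agree $\mu$-almost everywhere. The maximum entropy closure, linearized at equilibrium, is $f=f_E(1+\chi)$ with $\chi\in\Pi_N$ \cite{ACPR,ACPR2}. The moment equations are obtained by testing the kinetic equation against $\Pi_N$. Thus $\lambda$ is an equilibrium characteristic velocity in the direction $x^1$, in units of $c$, when some $\chi\neq0$ in $\Pi_N$ satisfies
\begin{equation}\label{pencil}
\int(v_1-\lambda)\,\chi\,\psi\,d\mu=0\qquad\forall\,\psi\in\Pi_N .
\end{equation}
These velocities are real and symmetric about zero. The largest is
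\begin{equation}\label{ray}
\lambda_N(\gamma)=\max_{\chi\in\Pi_N\setminus\{0\}}\frac{\int v_1\chi^2\,d\mu}{\int\chi^2\,d\mu}.
\end{equation}
All our results concern \eqref{pencil}, and none requires the closure far from equilibrium.

\section{The ultrarelativistic limit for any number of moments}

Let $C_n^{(\nu)}$ be the Gegenbauer polynomials, orthogonal on $(-1,1)$ for the weight $(1-x^2)^{\nu-1/2}$. We denote by $\xi_N(a)$ the largest zero of $C_{N+1}^{((a-1)/2)}$.

\begin{theorem}
Suppose that $\phi(\I)/\I^a$ has a finite positive limit as $\I\to\infty$, with $a>-1$. As $\gamma\to0$, the $\binom{N+4}{4}$ characteristic velocities converge, with multiplicities, to the zeros of
\begin{equation}\label{spectrum}
\prod_{\substack{k,l\geq0\\ k+l\le N}}\Big[C_{l+1}^{(k+(\bar a-1)/2)}(\lambda)\Big]^{\min(k+1,2)}
\prod_{\substack{k\geq2,\ l\geq0\\ k+l\le N}}\Big[C_{l+1}^{(k+(a-1)/2)}(\lambda)\Big]^{k-1}.
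\end{equation}
In particular $\lambda_N(\gamma)\to\xi_N(\bar a)$.
\end{theorem}

For $N=1$, \eqref{spectrum} is proportional to $\lambda^3[(\bar a+1)\lambda^2-1]$, which is the result of \cite{source}. For $N=2$ the nonzero velocities are
\[
\pm\frac1{\sqrt{\bar a+1}},\qquad \pm\sqrt{\frac3{\bar a+3}},\qquad \pm\frac1{\sqrt{\bar a+3}}\ \ \text{(double)},
\]
and again only $\bar a$ appears. For every $N\geq3$, however, the factor with $k=2$, $l=1$ in the second product gives
\[
\lambda=\pm\frac1{\sqrt{a+5}}\qquad\text{for all }a>-1 .
\]
Hence the limiting spectrum is independent of $a\in(-1,2]$ only in the two lowest truncations.

We first solve a model problem. For $a>2$ let $d\sigma_a=(1-|\bm v|^2)^{a/2-2}d^3\bm v$ on the unit ball, and let $\sigma_2$ be the surface measure of the unit sphere. The bases used below are standard \cite{DX}. On the sphere the calculation is the familiar one of the spherical harmonics method in transport theory.

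\begin{lemma}
Let $a\geq2$, and replace $d\mu$ in \eqref{pencil} by $E^ae^{-E}dE\,d\sigma_a(\bm v)$, $E>0$. The characteristic polynomial is then proportional to
\[
\prod_{k+l\le N}\Big[C_{l+1}^{(k+(a-1)/2)}(\lambda)\Big]^{d_k},
\]
where $d_k=k+1$ if $a>2$ and $d_k=\min(k+1,2)$ if $a=2$. Moreover, every polynomial $Y(\bm v)$ of degree at most $N$ satisfies
\begin{equation}\label{ball}
\int v_1Y^2\,d\sigma_a\le\xi_N(a)\int Y^2\,d\sigma_a .
\end{equation}
\end{lemma}

\textbf{Proof}: Let $V_n$ be the polynomials of degree at most $n$ in $\bm v$, so that $\Pi_N=\bigoplus_{n\le N}E^nV_n$. Orthonormalize $E^N,E^{N-1},\dots,1$, in this order, for the weight $E^ae^{-E}$. This gives $e_n\in\mathrm{span}(E^n,\dots,E^N)$. Since the $V_n$ increase with $n$, we have $\Pi_N=\bigoplus_{n\le N}e_nV_n$. Hence \eqref{pencil} splits into the corresponding problems on $V_0,\dots,V_N$ with the measure $\sigma_a$.

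Write $\bm v=(x,\sqrt{1-x^2}\,y)$. Then $\sigma_a$ is the product of $(1-x^2)^{a/2-1}dx$ and a rotation-invariant measure in $y$, on the disc if $a>2$ and on the circle if $a=2$. The latter has $d_k$ orthonormal polynomials $Y_{k,i}$ of degree $k$, all of parity $(-1)^k$. Consequently $V_n$ is the direct sum, over $k\le n$ and $1\le i\le d_k$, of the spaces
\[
\big\{q(x)(1-x^2)^{k/2}Y_{k,i}(y):\ \deg q\le n-k\big\}.
\]
These are mutually orthogonal both for $d\sigma_a$ and for $v_1d\sigma_a$. On each of them the problem is that of the Jacobi matrix of order $n-k+1$ for the weight $(1-x^2)^{k+a/2-1}$. Its eigenvalues are the zeros of $C_{n-k+1}^{(k+(a-1)/2)}$, and setting $l=n-k$ gives the product.

The largest zero of $C_n^{(\nu)}$ increases with $n$ and does not increase with $\nu$ \cite[\S\S3.3, 6.21]{Sz}. This gives \eqref{ball}. \fine

\textbf{Proof of Statement 1}: Normalize $w$ so that its density is asymptotic to $s^{a-3}$, and use a fixed basis of polynomials in $\gamma P=(\epsilon,\bm q)$. Apart from a common factor $\gamma^{-3}$, the entries of the two matrices in \eqref{pencil} have the form
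\[
\int H(\gamma s)\,w(ds),\qquad
H(t)=\int_{\R^3}(\chi\psi)(\epsilon,\bm q)\,v_1^{\,i}\,e^{-\epsilon}\,d^3\bm q,\qquad \epsilon=\sqrt{t^2+|\bm q|^2},
\]
with $i=0$ or $1$. The function $H$ is continuous on $[0,\infty)$ and is $O(e^{-t/2})$.

If $a>2$, dominated convergence gives
\begin{equation}\label{super}
\gamma^{a-2}\int H(\gamma s)\,w(ds)\longrightarrow\int_0^\infty t^{a-3}H(t)\,dt .
\end{equation}
Since $t^{a-3}dt\,d^3\bm q=\epsilon^a\,d\epsilon\,d\sigma_a(\bm v)$, the limiting matrices are those of Lemma 1. The limiting Gram matrix is positive definite, so the eigenvalues converge. This proves \eqref{spectrum} for $a>2$.

If $a\le2$, put $n_\gamma=w([1,\infty))$ for $a<2$ and $n_\gamma=\ln(1/\gamma)$ for $a=2$. Then
\begin{equation}\label{sub}
n_\gamma^{-1}\int H(\gamma s)\,w(ds)\longrightarrow H(0).
\end{equation}
The limit is integration against $\epsilon^2e^{-\epsilon}d\epsilon\,d\sigma_2$ on the light cone, for which the Gram matrix is singular when $N\geq2$. We therefore divide by $t^2=\epsilon^2-|\bm q|^2$ and write
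\[
\Pi_N=\Pi_N'\oplus t^2\,\Pi_{N-2},
\]
where $\Pi_N'$ consists of the polynomials of degree at most one in $\epsilon$. (An analogous splitting, with a residual spectrum at a shifted parameter, occurs in \cite{R26} for the classical limit $a\to-1$.) No nonzero element of $\Pi_N'$ vanishes on the cone.

Multiply the basis of the first summand by $n_\gamma^{-1/2}$ and that of the second by $\gamma^{a/2-1}$. By \eqref{sub}, the first diagonal block tends to the problem of Lemma 1 with parameter $2$ and order $N$. The second block contains the extra factor $t^4$. As in \eqref{super}, it tends to the problem of Lemma 1 with parameter $a+4>2$ and order $N-2$. Before rescaling, the mixed entries are bounded by a constant times
\[
\int(\gamma s)^2e^{-\gamma s/2}\,w(ds)=O\big(\gamma^{2-a}+\gamma^2\ln(1/\gamma)\big)=o\big(n_\gamma^{1/2}\gamma^{1-a/2}\big),
\]
so after rescaling they tend to zero.

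The rescaled Gram matrix thus has a positive definite limit, and the eigenvalues converge to those of the two blocks. Shifting $k$ by $2$ in the second block gives \eqref{spectrum}. The last assertion follows from the monotonicity of the largest zeros. \fine

The limit also controls every finite temperature.

\begin{theorem}
For every state density and every $\gamma>0$ we have $\lambda_N(\gamma)<\xi_N(2)$, the largest zero of the Legendre polynomial of degree $N+1$. For $\phi=\I^a$,
\[
\lambda_N(\gamma)<\xi_N(\bar a)=\sup_{\gamma'>0}\lambda_N(\gamma').
\]
\end{theorem}

\textbf{Proof}: The measure $\mu$ is a superposition of uniform measures on spheres $\{E=\text{const},\ |\bm v|=\rho\}$ with $\rho<1$. On each sphere $\chi$ is a polynomial of degree at most $N$ in $\bm v/\rho$. By \eqref{ball}, its Rayleigh quotient there is at most $\rho\,\xi_N(2)$. Integration gives the first claim.

Now let $\phi=\I^a$ with $a>2$. Then $d\mu=Ee^{-\gamma E}g(s^2)\,dE\,d^3\bm P$, where $g(t)=t^{-2}(\sqrt t-1)_+^a$. Here $x_+^b$ means $x^b$ for $x>0$ and $0$ otherwise. We claim that
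\begin{equation}\label{mix}
g(t)=\int_1^\infty(t-\tau)_+^{a/2-2}\,\varpi(d\tau)
\end{equation}
for a positive measure $\varpi$. For large $y$, Euler's integral gives
\[
\int_1^\infty\frac{g(t)}{t^{y}}\,dt=\frac{2\Gamma(a+1)\Gamma(2y+2-a)}{\Gamma(2y+3)},\qquad
\int_\tau^\infty\frac{(t-\tau)^{a/2-2}}{t^{y}}\,dt=\tau^{a/2-1-y}\,\frac{\Gamma(\frac a2-1)\Gamma(y+1-\frac a2)}{\Gamma(y)} .
\]
By the duplication formula and uniqueness of the Mellin transform, \eqref{mix} holds almost everywhere provided that
\[
\int_1^\infty\tau^{-y}\,\tau^{a/2-1}\varpi(d\tau)=C_a\cdot\frac1y\cdot\frac1{y+1}\cdot\frac{\Gamma(y+\frac32-\frac a2)}{\Gamma(y+\frac32)}
\]
for a certain $C_a>0$. The three factors are the transforms $\int_1^\infty\tau^{-y}h(\tau)\,d\tau$ of the positive functions
\[
h=\tau^{-1},\qquad h=\tau^{-2},\qquad h=\tau^{-3/2}(\tau-1)^{a/2-1}/\Gamma(a/2).
\]
Their multiplicative convolution therefore provides $\varpi$.

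At fixed $E$ and $\tau<E^2$, the measure $(s^2-\tau)_+^{a/2-2}d^3\bm P$ is a multiple of $\sigma_a$ in the variable $\bm v/\rho$, where $\rho^2=1-\tau/E^2<1$. Applying \eqref{ball} and integrating, we obtain $\lambda_N<\xi_N(a)$. For every $a>-1$, Statement 1 identifies the supremum. \fine

\section{Characteristic velocities in the limit of many moments}

We now fix $\gamma$ and let $N\to\infty$. Put
\[
\zeta=(P_2,P_3,s)\in\R^3,\qquad dW=dP_2\,dP_3\,w(ds).
\]
Let $\mathcal F_R$ be the space of real Schwartz functions on $\R^3$ that are even in $\zeta_3$ and whose Fourier transform is supported in the open ball of radius $R$. Define
\begin{equation}\label{K}
\Lambda(R)=\inf_{F\in\mathcal F_R}\frac{\int|\zeta|^2F^2\,dW}{\int F^2\,dW},\qquad
\K(\gamma)=\inf_{R>0}\Big(\frac\gamma4+\frac{R^2}{\gamma}\Big)^2\Lambda(R),
\end{equation}
omitting the functions with zero denominator. Both quantities are finite, and $\Lambda$ does not depend on the temperature. We write $j_\nu$ for the first positive zero of the Bessel function $J_\nu$.

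\begin{theorem}
For every state density and every $\gamma>0$ we have $\lambda_N\to1$, and
\begin{equation}\label{two}
j_0^2\le\liminf_{N\to\infty}2N^2(1-\lambda_N)\le\limsup_{N\to\infty}2N^2(1-\lambda_N)\le\K(\gamma).
\end{equation}
Suppose moreover that the gas is monatomic, or that $\phi(\I)\geq\I^{-b}$ for some $b\geq0$ and all large $\I$ (as for every polytropic gas). Then
\begin{equation}\label{sharp}
\lambda_N(\gamma)=1-\frac{\K(\gamma)}{2N^2}+o(N^{-2}).
\end{equation}
\end{theorem}

The proof turns the problem into one for the harmonic oscillator on $\R^4$. Let $\cE_n$ be the space of functions $e^{-|X|^2/2}q(X)$ with $q$ a complex polynomial of degree at most $n$. It is the sum of the oscillator levels $0,\dots,n$. Below, $\|\cdot\|$ is the norm of $L^2(\R^4)$, and $C,\kappa$ are positive constants, independent of $N$, that may change from line to line.

\begin{lemma}
Fix $\delta\in(0,1)$ and an integer $r\geq0$.

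(i) If $g\in\cE_{2N+r}$ and $|X|^2\geq4N(1+\delta)$, then $|g(X)|\le Ce^{-\kappa|X|^2}\|g\|$.

(ii) If $|X_0|^2+|\Xi|^2\le4N(1-\delta)$, the function $e^{-|X-X_0|^2/2+i\Xi\cdot X}$ differs from its orthogonal projection on $\cE_{2N}$ by at most $Ce^{-\kappa N-\kappa|X|^2}$, uniformly in $X_0,\Xi$.

(iii) Suppose that a measurable set $\Omega$ occupies at least a fixed positive fraction of every translate of some cube. Then $\|g\|\le Ce^{C\sqrt N}\|g\|_{L^2(\Omega)}$ for all $g\in\cE_{2N}$.
\end{lemma}

\textbf{Proof}: Part (iii) is a theorem of Beauchard, Jaming and Pravda-Starov \cite[Theorem 2.1(iii)]{BJP}.

Let $g_n$ be the component of $g$ in level $n$. Mehler's formula \cite{Fo} and the Cauchy--Schwarz inequality give, for $\tau>0$,
\begin{equation}\label{mehler}
|g(X)|^2\le C_\tau\,e^{-|X|^2\tanh(\tau/2)}\sum_ne^{\tau n}\|g_n\|^2 .
\end{equation}
For (i), choose $\tau$ so small that $\tau/(2+2\delta)<\tanh(\tau/2)$.

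The function in (ii) is a coherent state. It has $\|g_n\|^2=\pi^2e^{-M}M^n/n!$, with $M=(|X_0|^2+|\Xi|^2)/2\le2N(1-\delta)$. For $\beta>0$,
\[
\sum_{n>2N}e^{\tau n}\|g_n\|^2\le\pi^2\exp\big[-2N\beta+M(e^{\tau+\beta}-1)\big].
\]
Choose first $\beta$ and then $\tau$ so small that $(1-\delta)(e^{\tau+\beta}-1)<\beta$, and apply \eqref{mehler} to $\sum_{n>2N}g_n$. \fine

\textbf{Proof of Statement 3}: The Mehler--Heine asymptotics \cite[Theorem 8.1.2]{Sz} give
\begin{equation}\label{MH}
2N^2\big(1-\xi_N(a)\big)\longrightarrow j_{a/2-1}^2\qquad(a\geq2).
\end{equation}
With Statement 2, this proves the first inequality in \eqref{two}. The rest takes four steps.

\emph{Step 1: oscillator variables.} We use a quadratic substitution of the Levi-Civita and Kustaanheimo--Stiefel type. For $X=(u,z)\in\R\times\R^3$ set
\begin{equation}\label{KS}
\gamma E=u^2+|z|^2,\qquad\gamma P_1=u^2-|z|^2,\qquad\gamma\zeta=2uz .
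\end{equation}
This respects the relation $E^2-P_1^2=|\zeta|^2$. A polynomial $\chi$ of degree at most $N$ in $P$ gives a function
\[
G=\chi\,e^{-\gamma E/2}\in\cE_{2N},
\]
which is even under $z_3\to-z_3$ and under $X\to-X$.

At fixed $\zeta$ and for $u>0$ we have $dP_1/E=2\,du/u$. Hence $(1+v_1)\,dP_1=4u\,du/\gamma$, while $(1-v_1)/(1+v_1)=\gamma^2|\zeta|^2/(4u^4)$. For any function $G$ define
\[
\cA[G]=\int_0^\infty\!\!\int G\Big(u,\frac{\gamma\zeta}{2u}\Big)^2dW\,u\,du,\qquad
\cB[G]=\int_0^\infty\!\!\int\frac{\gamma^2|\zeta|^2}{4u^4}\,G\Big(u,\frac{\gamma\zeta}{2u}\Big)^2dW\,u\,du .
\]
When $G$ comes from $\chi$, these equal $\frac\gamma4\int(1\pm v_1)\chi^2d\mu$. By \eqref{ray},
\begin{equation}\label{BA}
\frac{1-\lambda_N}{1+\lambda_N}=\min_{\chi\in\Pi_N\setminus\{0\}}\frac{\cB[G]}{\cA[G]} .
\end{equation}
It therefore suffices to compare $4N^2\min\cB/\cA$ with $\K$.

Call a sequence of functions \emph{negligible} if, for every $r$, it is $O\big(e^{-\kappa N}(1+|X|)^{-r}\big)$ on $u>0$. We have
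\[
\cA[G]+\cB[G]=\frac\gamma2\int G^2\,d^3\bm P\,w(ds),\qquad|X|^2=\gamma E,
\]
and $w$ has polynomial growth. So $\cA$ and $\cB$ are exponentially small on a negligible sequence.

\emph{Step 2: the upper bound.} Fix $R>0$ and $F\in\mathcal F_R$ with $\int F^2dW>0$. Choose a real radial Schwartz function $\Psi$ whose Fourier transform equals $1$ on the support of $\widehat F$ and is supported in $|k|\le R'<R$. Then $F=F*\Psi$, and finite Riemann sums of this convolution converge to $F$ in every polynomially weighted supremum norm. With an arbitrarily small change in the quotient in \eqref{K}, we may thus assume
\[
F(\zeta)=\sum_l\alpha_l\,\Psi(\zeta-\zeta^l).
\]
Here the sum is finite, and the family $(\alpha_l,\zeta^l)$ is invariant under reflection of the third coordinate.

Define $u_0>0$ by $u_0^2(1+4R^2/\gamma^2)=4N$, and put
\[
g(u,z)=\big[e^{-(u-u_0)^2/2}+e^{-(u+u_0)^2/2}\big]\,e^{-|z|^2/2}\,\Psi(2u_0z/\gamma).
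\]
By Fourier inversion, $g$ is a superposition of coherent states with $X_0=(\pm u_0,0)$ and $\Xi=(0,2u_0k/\gamma)$, $|k|\le R'$, with an integrable weight independent of $N$. As $R'<R$, Lemma 2(ii) applies. The projection of $g$ on $\cE_{2N}$ is real, even in $u$ and radial in $z$. Hence there is a real polynomial $h$ of degree at most $N$ with
\begin{equation}\label{approx}
\big|h(u^2,|z|^2)\,e^{-|X|^2/2}-g(X)\big|\le Ce^{-\kappa N-\kappa|X|^2}.
\end{equation}
We take as trial function
\[
\chi=\sum_l\alpha_l\,h(u^2,|z^l|^2),\qquad z^l=z-\frac{\gamma u}{2u_0^2}\,\zeta^l .
\]
By \eqref{KS}, $u^2$ and $|z^l|^2$ are linear forms in $(E,\bm P,s)$. The reflection symmetry makes $\chi$ even in $s$, and substituting $s^2=E^2-|\bm P|^2$ shows that $\chi\in\Pi_N$.

We have $\big||z^l|^2-|z|^2\big|\le C|X|^2/N$. Applying \eqref{approx} at the points $(u,z^l)$, we find that, up to a negligible term,
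\[
G=e^{-(u-u_0)^2/2}\,e^{-|z|^2/2}\sum_l\alpha_l\,\Psi\Big(\frac{u_0}{u}\zeta-\frac{u}{u_0}\zeta^l\Big)\qquad(u>0).
\]
The part of this expression with $|u-u_0|>u_0/2$ is also negligible. On the remaining part put $t=u-u_0$. There the expression is bounded by $C_re^{-t^2/2}(1+|\zeta|)^{-r}$ for every $r$, and at fixed $(t,\zeta)$ it tends to $e^{-t^2/2}F(\zeta)$. Dominated convergence gives
\[
u_0^{-1}\cA[G]\to\sqrt\pi\int F^2\,dW,\qquad u_0^3\,\cB[G]\to\sqrt\pi\,\frac{\gamma^2}4\int|\zeta|^2F^2\,dW .
\]
Finally, $N^2\gamma^2/u_0^4=(\gamma/4+R^2/\gamma)^2$. Using \eqref{BA} and taking the infimum over $F$ and $R$ completes the proof of \eqref{two}.

\emph{Step 3: an a priori estimate.} Assume now one of the two additional hypotheses. Let $\chi$ be a maximizer in \eqref{ray} with $\int\chi^2d\mu=1$. We claim that, for some fixed $s_0$ and a suitable representative of $\chi$,
\begin{equation}\label{apriori}
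\int_{s\geq s_0}\chi^2\,E^{-b-3}e^{-\gamma E}\,d^4P\le C,
\end{equation}
the integral being taken inside the forward cone. If $\phi\geq\I^{-b}$ for large $\I$, this follows from $d\mu\propto s^{-4}\phi\,Ee^{-\gamma E}d^4P$ and $s\le E$.

For a monatomic gas put $\Delta=(E^2-P_2^2-P_3^2-1)^{1/2}$. Replacing $P_1^2$ by $\Delta^2$ does not raise the degree, so we may take $\chi=\chi_0+P_1\chi_1$ with $\chi_0,\chi_1$ independent of $P_1$. Then
\[
1=\int\frac{2E}{\Delta}\,(\chi_0^2+\Delta^2\chi_1^2)\,e^{-\gamma E}\,dE\,dP_2\,dP_3,\qquad
\int_{-\Delta}^{\Delta}\chi^2\,dP_1\le2\Delta\,(\chi_0^2+\Delta^2\chi_1^2).
\]
Since $\Delta\le E$ and $E\geq1$, \eqref{apriori} holds with $s_0=1$ and $b=0$.

Let $\Omega=\{|u|\geq\ell,\ |z_3|\geq\ell\}$, where $2\ell^2\geq\gamma s_0$. This set occupies at least a quarter of every translate of $[0,4\ell]^4$. On it $s\geq s_0$, and the Jacobian $32\gamma^{-4}|u|^3|z_3|$ of $X\mapsto P$ is bounded below. Thus \eqref{apriori} and the symmetries of $G$ give
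\[
\int_\Omega G^2|X|^{-2b-6}\,dX\le C .
\]
Apply Lemma 2(iii), split $\Omega$ at $|X|^2=6N$, and use Lemma 2(i) on the outer part. We obtain
\[
\|G\|^2\le Ce^{C\sqrt N}\big(N^{b+3}+e^{-\kappa N}\|G\|^2\big).
\]
For large $N$ it follows that
\begin{equation}\label{subexp}
\|G\|\le e^{C\sqrt N}.
\end{equation}

\emph{Step 4: the lower bound.} Let $\widetilde G(u,\eta)$ be the unitary Fourier transform of $G$ in $z$. Hermite functions are eigenfunctions of this transform, so $\widetilde G\in\cE_{2N}$. Each derivative of $\widetilde G$ of order $r$ lies in $\cE_{2N+r}$ and has norm at most $C_rN^{r/2}\|G\|$.

Fix $\delta\in(0,1)$ and a smooth real cutoff $\vartheta$, equal to $1$ on $[0,1+\delta]$ and to $0$ on $[1+2\delta,\infty)$. Define $G_*$ by
\[
\widetilde G_*=\vartheta\Big(\frac{u^2+|\eta|^2}{4N}\Big)\,\widetilde G .
\]
By Lemma 2(i) and \eqref{subexp}, $\widetilde G-\widetilde G_*$ and each of its $\eta$-derivatives are $O\big(e^{-\kappa N-\kappa(u^2+|\eta|^2)}\big)$. Fourier inversion and integration by parts show that $G-G_*$ is negligible.

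For fixed $u>0$ consider $F_u(\zeta)=G_*(u,\gamma\zeta/2u)$. It vanishes identically if $u^2\geq4N(1+2\delta)$. Otherwise define $R>0$ by
\[
u^2(1+4R^2/\gamma^2)=4N(1+3\delta).
\]
The function $F_u$ is real, Schwartz and even in $\zeta_3$. Its frequencies are $k=\gamma\eta/2u$ with $u^2+|\eta|^2\le4N(1+2\delta)$, so $F_u\in\mathcal F_R$. Therefore
\[
\frac{N^2\gamma^2}{u^4}\int|\zeta|^2F_u^2\,dW\geq\frac{(\gamma/4+R^2/\gamma)^2\Lambda(R)}{(1+3\delta)^2}\int F_u^2\,dW\geq\frac{\K(\gamma)}{(1+3\delta)^2}\int F_u^2\,dW .
\]
Integration against $u\,du$ gives $4N^2\cB[G_*]\geq(1+3\delta)^{-2}\K\,\cA[G_*]$.

Now $\sqrt{\cA}$ and $\sqrt{\cB}$ are seminorms, $G-G_*$ is negligible, and $\cA[G]=\gamma(1+\lambda_N)/4\geq\gamma/4$. Hence
\[
\liminf_{N\to\infty}4N^2\,\frac{1-\lambda_N}{1+\lambda_N}\geq\frac{\K(\gamma)}{(1+3\delta)^2}.
\]
Letting $\delta\to0$ proves \eqref{sharp}. \fine

For a general state density the coefficient is given only by the variational formula \eqref{K}. We now evaluate it for the monatomic gas, and in both temperature limits for the polytropic gas.

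\begin{theorem}
For every state density,
\begin{equation}\label{mono}
\K(\gamma)\geq\frac{j_0^2\,(S+3)^3}{32\,(S+1)},\qquad S=\sqrt{1+\frac{2\gamma^2}{j_0^2}},
\end{equation}
with equality for the monatomic gas. For $\phi=\I^a$,
\begin{equation}\label{limits}
\lim_{\gamma\to0}\K(\gamma)=\inf_{\gamma>0}\K(\gamma)=j_{\bar a/2-1}^2,\qquad\lim_{\gamma\to\infty}\frac{\K(\gamma)}{\gamma^2}=\frac1{16}.
\end{equation}
\end{theorem}

\textbf{Proof}: If $F\in\mathcal F_R$, each section $f=F(\cdot,\cdot,s)$ has Fourier transform supported in the disc of radius $R$. The first Dirichlet eigenvalue of this disc is $j_0^2/R^2$, so Plancherel's theorem gives
\[
\int(P_2^2+P_3^2)f^2\,dP_2\,dP_3\geq\frac{j_0^2}{R^2}\int f^2\,dP_2\,dP_3 .
\]
As $s\geq1$ on the support of $w$, we get $\Lambda(R)\geq1+j_0^2/R^2$.

For $w=\delta_1$ equality holds. Indeed, take $F=f(P_2,P_3)f_1(s)$, where $\widehat f$ is a smooth radial approximation of the Dirichlet ground state with compact support in the disc. Choose $f_1$ real and even, with $f_1(1)\neq0$ and sufficiently small Fourier support.

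It remains to minimize $(\gamma/4+R^2/\gamma)^2(1+j_0^2/R^2)$. This function diverges as $R\to0$ and as $R\to\infty$. Its only critical point solves $8R^4+4j_0^2R^2=j_0^2\gamma^2$, that is, $R^2=j_0^2(S-1)/4$. Substitution gives \eqref{mono}.

Now let $\phi=\I^a$ and $\nu=\bar a/2-1$. Statement 2, \eqref{sharp} and \eqref{MH} give $\K(\gamma)\geq j_\nu^2$ for every $\gamma$. For the converse as $\gamma\to0$, take a nonzero real even $\varphi\in C_c^\infty(-1,1)$ and its Hankel transform
\[
f(r)=\int_0^1\varphi(k)\,(kr)^{-\nu}J_\nu(kr)\,k^{\bar a-1}\,dk .
\]
This is an even Schwartz function, entire of exponential type less than $1$. By the Paley--Wiener theorem, $f(R|\zeta|)\in\mathcal F_R$. The image of $W$ under $\zeta\mapsto r=|\zeta|$ is $2\pi r\,w([1,r])\,dr$. Choosing $R=\gamma/2$ in \eqref{K}, we obtain
\[
\K(\gamma)\le R^2\Lambda(R)\le\frac{\int_0^\infty f^2\,r^3\,w([1,r/R])\,dr}{\int_0^\infty f^2\,r\,w([1,r/R])\,dr}.
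\]
As $R\to0$, the ratio $w([1,r/R])/w([1,1/R])$ tends to $r^{\bar a-2}$ and is bounded by $C(1+r)^{\bar a-1}$. By dominated convergence and Plancherel's theorem for the Hankel transform, the right-hand side tends to
\[
\frac{\int_0^\infty f^2\,r^{\bar a+1}\,dr}{\int_0^\infty f^2\,r^{\bar a-1}\,dr}
=\frac{\int_0^1\varphi'^2\,k^{\bar a-1}\,dk}{\int_0^1\varphi^2\,k^{\bar a-1}\,dk}.
\]
The infimum over $\varphi$ is the first Dirichlet eigenvalue $j_\nu^2$ of the Bessel operator. This proves the first part of \eqref{limits}.

Finally, $\Lambda\geq1$ and \eqref{K} give $\K\geq\gamma^2/16$, and also $\limsup_{\gamma\to\infty}\K/\gamma^2\le\Lambda(R)/16$ for every $R$. The union of the $\mathcal F_R$ is dense among the real Schwartz functions even in $\zeta_3$, and $(0,0,1)$ lies in the support of $W$. Hence $\Lambda(R)\to1$ as $R\to\infty$, which completes the proof. \fine

By \eqref{sharp}, the Lorentz factor of the fastest wave grows like $N/\sqrt{\K(\gamma)}$. For a polytropic gas, Statements 1, 3 and 4 also show that the ultrarelativistic and many-moment limits commute:
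\[
\lim_{\gamma\to0}\lim_{N\to\infty}2N^2(1-\lambda_N)=\lim_{N\to\infty}\lim_{\gamma\to0}2N^2(1-\lambda_N)=
\begin{cases}j_0^2,&-1<a\le2,\\[2pt] j_{a/2-1}^2,&a>2.\end{cases}
\]
The critical value $a=2$, found in \cite{source} for five fields, thus governs the fastest ultrarelativistic wave throughout the hierarchy.

\begin{thebibliography}{99}
\bibitem{PR17} S. Pennisi and T. Ruggeri, Ann. Phys. \textbf{377}, 414 (2017).
\bibitem{source} S. Pennisi and T. Ruggeri, \emph{Ultrarelativistic limit of a rarefied gas with internal structure}, arXiv:1709.03498 (2017).
\bibitem{PR18} S. Pennisi and T. Ruggeri, J. Math. Phys. \textbf{59}, 043102 (2018).
\bibitem{PR19} S. Pennisi and T. Ruggeri, Le Matematiche \textbf{74}, 369 (2019).
\bibitem{ACPR} T. Arima, M. C. Carrisi, S. Pennisi and T. Ruggeri, Entropy \textbf{24}, 43 (2022).
\bibitem{ACPR2} T. Arima, M. C. Carrisi, S. Pennisi and T. Ruggeri, \emph{Relativistic kinetic theory of polyatomic gases: classical limit of a new hierarchy of moments and qualitative analysis}, arXiv:2201.13015 (2022).
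\bibitem{BDP} F. Borghero, F. Demontis and S. Pennisi, \emph{Wave speed in the macroscopic extended model for ultrarelativistic gases}, arXiv:1012.1482 (2010).
\bibitem{BR} G. Boillat and T. Ruggeri, Continuum Mech. Thermodyn. \textbf{11}, 107 (1999); J. Math. Phys. \textbf{40}, 6399 (1999).
\bibitem{R26} T. Ruggeri, \emph{The monatomic limit of polyatomic gases: the Dirac prescription and an application to a new hierarchy of moments}, arXiv:2610.03060 (2026).
\bibitem{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed. (Cambridge University Press, 2014).
\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975).
\bibitem{BJP} K. Beauchard, P. Jaming and K. Pravda-Starov, \emph{Spectral estimates for finite combinations of Hermite functions and null-controllability of hypoelliptic quadratic equations}, arXiv:1804.04895.
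\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space} (Princeton University Press, 1989), Chap. 1.
\end{thebibliography}

\end{document}
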